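\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
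\DeclareMathOperator{\Ps}{Ps}
\DeclareMathOperator{\rk}{rank}

\title[Weight one points with real multiplication]{Hecke--Hilbert varieties at
weight one points with real multiplication: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Betina's theorem on the Hilbert eigenvariety at a
$p$-regular weight one theta series with real multiplication: under Leopoldt's
conjecture the eigenvariety is smooth there, and the tangent spaces of the fibre
of the weight map and of the parallel weight curve have explicit dimensions.
We bound the kernel and the image of the differential of the weight map
separately. The two bounds add up to the dimension of the eigenvariety, so both
are attained. The proof needs neither deformation rings nor the Galois structure
of global units.
\end{abstract}

\maketitle

\section{Introduction}

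A cuspidal Hilbert eigenform of parallel weight one has a totally odd Artin
representation attached to it \cite{DS,RT}. Its $p$-stabilizations of finite
slope lie in Hida families, but Hida's control theorem does not reach weight one,
and the eigenvariety may ramify over the weight space at these points. The purpose
of this note is to give a simpler proof of the theorem that describes this
ramification for forms with real multiplication.

Fix a prime $p$, a totally real field $F$ of degree $n$ with ring of integers
$\go$, and a sufficiently large finite extension $E$ of $\Q_p$. Let $\cE$ be the
cuspidal Hecke--Hilbert variety over $E$ of Andreatta, Iovita and Pilloni
\cite{AIP}, of tame level $\gn$. It has a weight map $\kappa:\cE\to\cW_F$, where
$\cW_F$ parametrizes pairs $(w,\upsilon)$ of continuous characters of
$\Z_p^\times$ and of $(\go\otimes\Z_p)^\times$. As in \cite[\S2]{Be}, the parallel
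weight curve $\cC_F$ is the closed subspace of $\cE$ cut out by the condition that
$\upsilon$ be trivial.

Let $M/F$ be a quadratic extension and $\psi:G_M\to E^\times$ a character of
finite order such that $\rho=\Ind_M^F\psi$ is absolutely irreducible and totally
odd. Let $f$ be a $p$-stabilization of finite slope of the weight one theta series
$\theta(\psi)$, of tame level $\gn$, and let $x\in\cC_F$ be the corresponding point.
For each prime $\gp\mid p$ of $F$, fix a decomposition group $G_\gp\subset G_F$,
with inertia subgroup $I_\gp$. Then
$\rho|_{G_\gp}\simeq\psi'_\gp\oplus\psi''_\gp$, where $\psi''_\gp$ is unramified
and $\psi''_\gp(\Frob_\gp)$ is the $U_\gp$-eigenvalue of $f$. The form $f$ is
\emph{$p$-regular} if $\psi'_\gp\neq\psi''_\gp$ for all $\gp\mid p$.

Write $\cT$, $\cT^{\ord}$ and $\cT'$ for the completed local rings at $x$ of
$\cE$, of $\cC_F$ and of the fibre $\kappa^{-1}(\kappa(x))$. Let $S_p$ be the set
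of primes $\gp\mid p$ that split in $M$, and put
\[
d_\gp=[F_\gp:\Q_p]=e_\gp f_\gp,\qquad s=\sum_{\gp\in S_p}d_\gp .
\]

\begin{theorem}[Betina {\cite[Th\'eor\`eme 1.1]{Be}}]\label{main}
Assume that $f$ is $p$-regular and that $M$ is a totally real field satisfying
Leopoldt's conjecture at $p$.
\begin{enumerate}
\item The variety $\cE$ is smooth at $x$, and the tangent space of $\cT'$ has
dimension $s$.
\item The tangent space of $\cT^{\ord}$ has dimension $\max\{1,s\}$.
\end{enumerate}
\end{theorem}

For $F=\Q$ this is due to Bella\"iche and Dimitrov \cite{BD}, after work of Cho and
Vatsal \cite{CV} under further hypotheses. Deo \cite{Deo} independently obtained a
similar result for general $F$, with a different computation of the tangent spaces
of the deformation problems. Betina, Deo and Fit\'e \cite{BDF} later applied the
same strategy to CM and exotic points. The other theorems of \cite{Be}, on Fourier
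coefficients and on fields $M$ that are not totally real, are not treated here.

\medskip
Here is the idea of the proof. The argument of \cite{Be} introduces three
deformation functors of $\rho$, computes their tangent spaces exactly by
comparing local and global units in a CM extension of $M$, and identifies the
universal rings with $\cT$, $\cT^{\ord}$ and $\cT'$. We work directly with the
tangent space $t$ of $\cE$ at $x$, and prove only two inequalities:
\[
\rk d\kappa\le n+1-s,\qquad \dim\ker d\kappa\le s .
\]
A tangent vector gives a homomorphism $X$ from $\ker\rho$ to $2\times2$ matrices,
and Leopoldt's conjecture makes the two diagonal entries of $X$ equal. At a split
prime $\gp$, the line on which $G_\gp$ acts by $\psi'_\gp$ is a coordinate axis,
and this imposes $d_\gp$ conditions on the derivative of the weight. At a non-split
prime that line is not an axis, and this forces $X$ to be unramified at $\gp$ when
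the weight is constant. The two inequalities follow. Since $\dim t\ge\dim\cE=n+1$,
both are equalities, and the whole theorem can be read off from them. In
particular, we never have to show that a Galois cohomology class exists.

Several ingredients are borrowed. Restricting to a finite extension and bounding
the resulting homomorphisms by class field theory comes from \cite{BD}.
Lemma~\ref{diag} is the way Leopoldt's conjecture is used in \cite[\S5.1]{Be}.
Expressing ordinarity by a trace identity, as in Lemma~\ref{local}, is an idea from
the theory of ordinary pseudo-representations; see Wake and Wang-Erickson
\cite{WWE} and Calegari and Specter \cite{CS}. The dimension of $\cE$ also serves
as a lower bound in \cite{BD,Be}, where it gives the isomorphism with a deformation
ring. The simplification here is to combine it with the two bounds above, which
makes both that isomorphism and the exact cohomological computations unnecessary.

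\section{Hecke--Hilbert varieties}\label{EV}

All homomorphisms of topological groups are continuous, and $\cyc$ is the $p$-adic
cyclotomic character. The $U_\gp$-eigenvalues of $f$ are roots of unity, so $x$
lies in the nearly ordinary locus of $\cE$. We use the following standard
description of that locus, which has nothing to do with $M$ or with weight one and
is also the starting point of \cite{Be}. Let $\Omega$ be a small connected affinoid
neighbourhood of $x$, let $A=\cO(\Omega)$, and let $\gm\subset A$ be the maximal
ideal of $x$.

\begin{enumerate}
\item[(P1)] The ring $A$ is reduced and equidimensional of dimension $n+1$. It is
topologically generated over the weight space by the $U_\gp$, $\gp\mid p$, and the
Hecke operators away from $\gn p$.

\item[(P2)] There is a continuous two-dimensional pseudo-character $\Ps:G_F\to A$
with $\Ps(\Frob_\ell)=T_\ell$ for $\ell\nmid\gn p$, which specializes to $\Tr\rho$
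at $x$. Its determinant $D(g)=\frac12(\Ps(g)^2-\Ps(g^2))$ gives the diamond
operators, and is the product of $w\circ\cyc$ with an $E^\times$-valued character.

\item[(P3)] For $\gp\mid p$ there is a character $\delta_\gp:G_\gp\to A^\times$
which, viewed as a character of $F_\gp^\times$, equals $\upsilon$ on
$\go_\gp^\times$ and sends the uniformizer defining $U_\gp$ to $U_\gp$. It
specializes to $\psi''_\gp$ at $x$. At each point $z$ of a Zariski dense subset of
$\Omega$, namely the classical points of cohomological weight, $\Ps$ specializes to
the trace of a representation $\rho_z$ whose restriction to $G_\gp$ has the
specialization of $\delta_\gp$ as a quotient.
\end{enumerate}

For (P1) and (P2) see \cite[\S5]{AIP}, together with \cite{Bu} and, for
reducedness, \cite{Ch}. Property (P3) is Hida's control theorem \cite{Hi1} and the
local description of nearly ordinary representations \cite{Hi2,Wi}. We normalize
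the coordinates $(w,\upsilon)$ so that (P2) and (P3) hold as written.

The tangent space $t$ of $\cT$ is the space of $E$-derivations
$\partial:A\to A/\gm=E$. When $\partial$ is given and $\phi$ is a character with
values in $A^\times$, we write $\dot\phi=\partial(\phi)/\phi(x)$. This is a
homomorphism to the additive group $E$.

Put $\lambda=\log_p\circ\cyc$. Local class field theory lets us view
$\Hom(\go_\gp^\times,E)$, which has dimension $d_\gp$, as a space of homomorphisms
on $I_\gp$. It contains $\lambda|_{I_\gp}$, which is non-zero. By (P2) and (P3), the
tangent space of $\cW_F$ at $\kappa(x)$ and the differential of $\kappa$ are
\begin{equation}\label{dk}
t_{\cW}=E\lambda\oplus\bigoplus_{\gp\mid p}\Hom(\go_\gp^\times,E),
\qquad
d\kappa(\partial)=\bigl(\dot D,\ (\dot\delta_\gp|_{I_\gp})_{\gp\mid p}\bigr).
\end{equation}
By the definitions of the fibre and of $\cC_F$, the tangent spaces of $\cT'$ and
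$\cT^{\ord}$ are
\begin{equation}\label{tangent}
t'=\ker d\kappa,\qquad t^{\ord}=d\kappa^{-1}(E\lambda\oplus0).
\end{equation}

\subsection*{Theta series of weight one}
From now on the hypotheses of Theorem~\ref{main} are in force. We realize $\rho$ on
$V=E^2$ in such a way that $\rho(g)$ is diagonal for $g\in G_M$ and antidiagonal for
$g\notin G_M$. Let $V_\gp\subset V$ be the line on which $G_\gp$ acts by
$\psi'_\gp$. Then
\begin{equation}\label{axis}
V_\gp\text{ is a coordinate axis if and only if }\gp\in S_p.
\end{equation}
Indeed, if $\gp$ splits, then $G_\gp\subset G_M$ acts diagonally by two distinct
characters, so its eigenlines are the axes. Otherwise some element of $G_\gp$
exchanges the axes, and neither is stable.

\section{Galois deformations}

We use the theorem of Nyssen and Rouquier \cite{Ny,Ro}: over an Artinian local
$E$-algebra with residue field $E$, a pseudo-character lifting the trace of an
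absolutely irreducible representation over $E$ is the trace of a lift of that
representation. Thus $\Ps\bmod\gm^2$ is the trace of a lift
$G_F\to\GL_2(A/\gm^2)$ of $\rho$, which we fix. By Burnside's theorem $\rho(G_F)$
spans $\End(V)$. The entries of the lift are therefore linear combinations of
functions $g\mapsto\Ps(gu)$, and so are continuous.

For $\partial\in t$, the ring homomorphism $a\mapsto a(x)+\epsilon\,\partial(a)$,
where $\epsilon^2=0$, turns this lift into a representation
$\rho_\partial:G_F\to\GL_2(E[\epsilon])$. Let $H\supset M$ be the fixed field of
$\ker\rho$, and write
\[
\rho_\partial(h)=1+\epsilon X_\partial(h)\qquad(h\in G_H).
\]
Then $X_\partial:G_H\to\End(V)$ is a homomorphism, it depends linearly on
$\partial$, and $\Tr X_\partial=\dot D|_{G_H}$. It is \emph{equivariant}, meaning
that
\begin{equation}\label{equiv}
X_\partial(ghg^{-1})=\rho(g)X_\partial(h)\rho(g)^{-1}\qquad(g\in G_F,\ h\in G_H).
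\end{equation}

\begin{lemma}\label{local}
For $h\in G_\gp\cap G_H$, the matrix $X_\partial(h)$ acts on $V_\gp$ by the scalar
$\dot D(h)-\dot\delta_\gp(h)$.
\end{lemma}

\begin{proof}
Put $\delta=\delta_\gp$ and $\delta'=D/\delta$. Let $g,h\in G_\gp$, and let $z$ be
as in (P3). Then
\[
\bigl(\rho_z(h)-\delta'_z(h)\bigr)\bigl(\rho_z(g)-\delta_z(g)\bigr)=0,
\]
because the right factor maps into the stable line with character $\delta'_z$ and
the left factor kills that line. Multiply by $\rho_z(u)$, for $u\in G_F$, and take
the trace. The points $z$ are dense and $A$ is reduced, so
\[
\Ps(uhg)-\delta(g)\Ps(uh)-\delta'(h)\Ps(ug)+\delta'(h)\delta(g)\Ps(u)=0
\quad\text{in }A.
\]
Now let $h\in G_\gp\cap G_H$ and map this identity to $E[\epsilon]$. The difference
$\rho_\partial(h)-\delta'(h)$ becomes $\epsilon(X_\partial(h)-\dot\delta'(h))$, and
we obtain
\[
\Tr\Bigl(\rho(u)\bigl(X_\partial(h)-\dot\delta'(h)\bigr)
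\bigl(\rho(g)-\psi''_\gp(g)\bigr)\Bigr)=0 .
\]
The $\rho(u)$ span $\End(V)$, so $X_\partial(h)-\dot\delta'(h)$ kills the image of
$\rho(g)-\psi''_\gp(g)$. By $p$-regularity we can choose $g$ with
$\psi'_\gp(g)\ne\psi''_\gp(g)$, and this image is then $V_\gp$.
\end{proof}

\begin{lemma}\label{inj}
If $\partial\in t'$ and $X_\partial=0$, then $\partial=0$.
\end{lemma}

\begin{proof}
The representation $\rho_\partial$ factors through the finite group $\Gal(H/F)$, so
by averaging it is conjugate to the constant lift of $\rho$. Hence $\partial$ kills
the values of $\Ps$, and with them the Hecke operators away from $\gn p$. By
Lemma~\ref{local}, $\dot\delta_\gp$ vanishes on a subgroup of finite index of
$G_\gp$. It is therefore zero, and $\partial(U_\gp)=0$. Since also
$d\kappa(\partial)=0$, property (P1) gives $\partial=0$.
\end{proof}

\section{Application of class field theory}

Let $\gP$ be the prime of $H$ above $\gp$ determined by $G_\gp$, and let
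$I_\gP=I_\gp\cap G_H$ be its inertia group.

\begin{lemma}\label{cft}
Consider the equivariant homomorphisms $X:G_H\to\End(V)$.
\begin{enumerate}
\item If $X(I_\gP)=0$ for every $\gp\mid p$, then $X=0$.
\item Let $N\subset\End(V)$ be a line stable under conjugation by $\rho(G_\gp)$.
The restrictions $X|_{I_\gP}$ that take values in $N$ form a space of dimension at
most $d_\gp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By equivariance, $X$ is unramified at all primes of $H$ above $p$. It is also
unramified at the other places, because its target is a $\Q_p$-vector space and
the local units at a prime above $\ell\neq p$ have a pro-$\ell$ subgroup of finite
index. So $X$ factors through the finite class group of $H$, and is zero.

(2) Put $\Gamma=\Gal(H_\gP/F_\gp)$. By local class field theory such a restriction
is a $\Gamma$-equivariant homomorphism $\cO_{H_\gP}^\times\to N$. Through the
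logarithm, it is a $\Q_p[\Gamma]$-linear map $H_\gP\to N$. By the normal basis
theorem $H_\gP\simeq\Q_p[\Gamma]^{d_\gp}$, so these maps form a space isomorphic to
$N^{d_\gp}$.
\end{proof}

For the totally real field $M$, Leopoldt's conjecture says that the cyclotomic
$\Z_p$-extension is the only one, that is, $\Hom(G_M,E)=E\lambda|_{G_M}$.

\begin{lemma}\label{diag}
For every $\partial\in t$, both diagonal entries of $X_\partial$ are equal to
$\frac12\dot D|_{G_H}$.
\end{lemma}

\begin{proof}
On $G_M$ the off-diagonal entries of $\rho_\partial$ are multiples of $\epsilon$.
The upper left entry is therefore a character. It is the product of its reduction
with $1+\epsilon a$ for some $a\in\Hom(G_M,E)$, and $a|_{G_H}$ is the upper left
entry of $X_\partial$. Choose $\sigma\in G_F\smallsetminus G_M$. Conjugation by
$\rho(\sigma)$ exchanges diagonal entries, so by \eqref{equiv} the lower right entry
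of $X_\partial(h)$ is $a(\sigma h\sigma^{-1})$. This equals $a(h)$, since $a$ is a
multiple of $\lambda$. Finally, the sum of the two entries is $\dot D(h)$.
\end{proof}

\section{The image and the kernel of $d\kappa$}

In the notation of \eqref{dk}, let
\[
\Pi=\bigl\{(\mu,(\nu_\gp))\in t_\cW:\ \nu_\gp=\tfrac12\mu|_{I_\gp}
\text{ for all }\gp\in S_p\bigr\}.
\]
The coordinates $\mu$ and $\nu_\gp$ for $\gp\notin S_p$ are free and determine the
others, so $\dim\Pi=n+1-s$.

\begin{prop}\label{image}
The image of $d\kappa$ is contained in $\Pi$.
\end{prop}

\begin{proof}
Let $\partial\in t$, $\gp\in S_p$ and $h\in I_\gP$. By \eqref{axis} the line $V_\gp$
is an axis, so the scalar $\dot D(h)-\dot\delta_\gp(h)$ of Lemma~\ref{local} is a
diagonal entry of $X_\partial(h)$. Lemma~\ref{diag} gives
$\dot\delta_\gp=\frac12\dot D$ on $I_\gP$. The same holds on $I_\gp$, in which
$I_\gP$ has finite index.
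\end{proof}

\begin{prop}\label{kernel}
The kernel $t'$ of $d\kappa$ has dimension at most $s$.
\end{prop}

\begin{proof}
Let $N_\gp$ be the space of matrices with zero diagonal that kill $V_\gp$. It is
stable under conjugation by $\rho(G_\gp)$. By \eqref{axis}, it is a line if
$\gp\in S_p$. It is zero if $\gp\notin S_p$, because $V_\gp$ is then spanned by a
vector with two non-zero coordinates.

If $\partial\in t'$, then $\dot D=0$ and $\dot\delta_\gp|_{I_\gp}=0$, so
Lemmas~\ref{local} and~\ref{diag} give $X_\partial(I_\gP)\subset N_\gp$ for all
$\gp\mid p$. By Lemma~\ref{cft}(2), the linear map
\[
\partial\longmapsto\bigl(X_\partial|_{I_\gP}\bigr)_{\gp\mid p}
\]
on $t'$ has rank at most $\sum_{\gp\in S_p}d_\gp=s$. It is injective by
Lemmas~\ref{cft}(1) and~\ref{inj}.
\end{proof}

\section{Proof of Theorem \ref{main}}

(1) By (P1) and Propositions~\ref{image} and~\ref{kernel},
\[
n+1=\dim\cT\le\dim t=\dim t'+\rk d\kappa\le s+(n+1-s)=n+1 .
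\]
Equality holds throughout. Thus $\cT$ is regular, so $\cE$ is smooth at $x$.
Moreover $\dim t'=s$, and the image of $d\kappa$ is exactly $\Pi$.

\smallskip
(2) By \eqref{tangent} and what we have just proved,
\[
\dim t^{\ord}=s+\dim\bigl(\Pi\cap(E\lambda\oplus0)\bigr).
\]
If $S_p$ is empty, then $s=0$ and $\Pi=t_\cW$, so $\dim t^{\ord}=1$. If $S_p$
contains a prime $\gp$, then $s\geq1$, and $(\lambda,0)\notin\Pi$ because
$\lambda|_{I_\gp}\ne0$. In this case $\dim t^{\ord}=s$. \qed

\begin{rem}
Leopoldt's conjecture was used only in Lemma~\ref{diag}, to know that
$\Gal(M/F)$ acts trivially on $\Hom(G_M,E)$. It is therefore enough to assume that
$M$ and $F$ have the same Leopoldt defect. The oddness of $\rho$ was used only
through the existence of the point $x$.
\end{rem}

\end{document}
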